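\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\GG}{\mathcal{G}}

\begin{document}
\title{A short proof of weak diameter choosability\\ of graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Norin proved that a graph drawn on a fixed surface can be colored from any lists
of size three, or of size two if it is triangle-free, so that vertices joined by a monochromatic path
are at bounded distance in the graph. We give a short proof that treats both statements and all
surfaces at once, and relies only on Euler's formula and the separator theorem.
The resulting bound on the distance is linear in the Euler genus.
\end{abstract}

Graphs in this note are finite and simple, and adjacent vertices may receive the same color.
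A \emph{monochromatic component} of a colored graph $G$ is a component of the subgraph induced by
one color class. Its \emph{weak diameter} is the largest distance between two of its vertices, measured in $G$.
If no monochromatic component has weak diameter more than $\ell$, we speak of a \emph{weak diameter-$\ell$ coloring}.
A class of graphs has \emph{weak diameter choosability} at most $k$ if there is an $\ell$ such that,
whenever the vertices of a graph in the class are given lists of at least $k$ colors,
a weak diameter-$\ell$ coloring can be chosen from the lists.

In their work on asymptotic dimension, Bonamy et al.~\cite{bonamy} showed that graphs on a fixed surface
have $3$-colorings of bounded weak diameter. When the maximum degree is bounded, the monochromatic components
then have bounded size, which recovers a theorem of Esperet and Joret~\cite{espjor} on clustered coloring.
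For such graphs, Esperet and Joret asked whether two colors suffice in the absence of triangles,
and Wood~\cite[Open Problem 18]{wood} asked whether the three colors can be replaced by lists of size three.
Both questions were settled by the following result.

\begin{theorem}[Dvo\v{r}\'ak and Norin~\cite{dn}]\label{thm-main}
Let $\Sigma$ be a surface. The weak diameter choosability is
\begin{description}
\item[(i)] at most three for the class of all graphs drawn on $\Sigma$, and
\item[(ii)] at most two for the class of triangle-free graphs drawn on $\Sigma$.
\end{description}
\end{theorem}

Crouch and Liu~\cite{crouchliu} extended (i) to all proper minor-closed classes, using (i) itself as an ingredient.
We are not aware of a proof of Theorem~\ref{thm-main} other than the original one, and our aim is to give a simpler one.

We keep the basic plan of~\cite{dn}: delete a maximal family of small configurations that can later be colored
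without merging monochromatic components, and color the rest using islands. The configurations are also the ones used there.
Most of the work in~\cite{dn} goes into carrying out this plan. Each of (i) and (ii) needs its own analysis of
the configurations, its own discharging argument, and its own coloring lemma for a recursively defined family of plane graphs
(the \emph{stacks}). These are followed by an induction over separating cycles and another one over the genus.

Here, one recoloring argument handles the configurations in both cases, and one degree count replaces the discharging.
The main saving comes from cutting off, in a single step, a maximal set of pieces attached to short cycles, with no regard to
their structure or topology. A three-line coloring rule then keeps each piece from interfering with the rest of the graph.
Stacks never arise, and non-contractible cycles need no attention. As a by-product, we obtain weak diameter $O(g+1)$
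on a surface of Euler genus $g$, whereas the bound in~\cite{dn} at least doubles with each unit of genus.

In Section~\ref{sec-main}, we derive Theorem~\ref{thm-main} from two lemmas.
These are proved in Sections~\ref{sec-light} and~\ref{sec-count}.

\section{The proof of Theorem~\ref{thm-main}}\label{sec-main}

Let $g$ be the Euler genus of $\Sigma$. Put $(c,t)=(3,3)$ for part (i) and $(c,t)=(2,4)$ for part (ii), so that $c=t/(t-2)$.
Let $\GG$ be the class of graphs drawn on $\Sigma$ that have no cycle of length less than $t$.
Subgraphs inherit the drawing, and their faces need not be disks.
We may assume that all lists have size exactly $c$, and from now on every coloring is understood to respect the lists.
We fix the constants
$$\varepsilon=1/20000\qquad\text{and}\qquad s=49(2g+3)/\varepsilon^2.$$

We work with two kinds of vertex sets. Following Esperet and Ochem~\cite{espoch}, an \emph{island} is a non-empty set $I$
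of vertices, each of which has at most $c-1$ neighbors outside $I$. Any coloring of the rest of the graph extends to $I$ so that no
edge leaving $I$ is monochromatic. A set $S$ of vertices is \emph{light} if it is
\begin{itemize}
\item a single vertex of degree less than $2c$, or
\item the vertex set of a $4$-cycle $vxwy$ such that $v$ and $w$ are non-adjacent and all four vertices have degree at most $2c$.
\end{itemize}
Light sets correspond to the sparsifiers of~\cite{dn}, from where we also borrow the following term.
An extension of a coloring $\psi$ to further vertices is \emph{opaque} if none of its monochromatic components
contains two distinct monochromatic components of $\psi$.

\begin{lemma}\label{lemma-light}
If $S$ is a light set in a graph $G$, then every coloring of $G-S$ has an opaque extension to $G$.
\end{lemma}

The second lemma says that one of the two kinds of sets is always present.

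\begin{lemma}\label{lemma-count}
Let $H\in\GG$ be non-empty and let $f_0$ be a face of $H$. Then $H$ contains either an island of size at most $s$,
or a light set $S$ such that every face incident with a vertex of $S$ is different from $f_0$ and bounded by a $t$-cycle.
\end{lemma}

For the sake of the induction, we allow a precolored set of small diameter. The idea of precoloring several layers
around a small cut, so that the colors on the cut cannot spread, comes from the treatment of tree decompositions by
Bonamy et al.~\cite{bonamy}; see~\cite{crouchliu} for the list setting.

\begin{lemma}\label{lemma-ext}
Let $G\in\GG$ be connected, and let $Z\subseteq V(G)$ be a non-empty set such that $G[Z]$ is connected and has diameter at most $8$.
Then every coloring of $G[Z]$ extends to a weak diameter-$(2s+32)$ coloring of $G$.
\end{lemma}
\begin{proof}
We use induction on $|V(G)\setminus Z|$.
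Choose an inclusionwise-maximal set $Y\subseteq V(G)\setminus Z$ with the following property (which the empty set has):
\begin{quote}
for each component $D$ of $G[Y]$, some $t$-cycle of $G-V(D)$ contains all neighbors of $D$.
\end{quote}
Let $G'=G-(Y\cup Z)$. Take a maximal family of light sets of $G'$ that are pairwise disjoint and non-adjacent,
and let $X$ be its union. We color first $G'-X$, then $X$, and finally $Y$.

\medskip
\emph{Coloring $G'-X$.}
We claim that every non-empty induced subgraph $H$ of $G'-X$ has an island of size at most $s$.
Suppose not. Since $G[Z]$ is connected and disjoint from $H$, it is drawn in a single face $f_0$ of $H$.
Let $S$ be the light set of $H$ given by Lemma~\ref{lemma-count}.

Consider a face $f$ of $H$ incident with a vertex of $S$, and let $W$ be the set of vertices of $G$ drawn in $f$.
Then $W\cap Z=\emptyset$, and all neighbors of $W$ outside $W$ lie on the $t$-cycle bounding $f$, which is disjoint from $Y\cup W$.
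Thus each component of $G[Y\cup W]$ is a component of $G[Y]$ or of $G[W]$, and the maximality of $Y$ gives $W\subseteq Y$.
It follows that every neighbor of $S$ in $G$ belongs to $V(H)\cup Y$. Hence $S$ is light in $G'$ as well, and has
no vertex or neighbor in $X$. This contradicts the maximality of our family and proves the claim.

We can therefore delete islands of size at most $s$ from $G'-X$ one after another until nothing remains.
Coloring them in the reverse order, we obtain a coloring of $G'-X$ whose monochromatic components have at most $s$ vertices.

\medskip
\emph{Coloring $X$.}
Add the light sets of the family one at a time. Each is still light in the subgraph induced by it and the vertices of $G'$
colored before it, so Lemma~\ref{lemma-light} yields an opaque extension to $G'$.
The components of $G[X]$ have at most four vertices. Thus a monochromatic component of $G'$ either has at most four vertices,
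or lies within distance four of a single monochromatic component of $G'-X$. In both cases its weak diameter is at most $s+7$.

Together with the given coloring of $Z$, we now have a coloring of $G-Y$. A monochromatic component of $G-Y$ that meets $Z$
lies within distance $s+8$ of $Z$. So all monochromatic components of $G-Y$ have weak diameter at most $2(s+8)+8=2s+24$.

\medskip
\emph{Coloring $Y$.}
Color $Y$ arbitrarily for the moment; we recolor the components $D$ of $G[Y]$ one by one.
Let $K=v_1\ldots v_t$ be a cycle of $G-V(D)$ containing all neighbors of $D$, and let $G_D=G[V(D)\cup V(K)]$.
Since $G$ is connected, so is $G_D$. Let $D_i$ be the set of vertices at distance exactly $i$ from $K$ in $G_D$.
Keeping the colors on $K$, recolor $D_1\cup D_2\cup D_3$ so that
\begin{itemize}
\item each vertex of $D_1$ avoids the colors of its neighbors in $\{v_1,v_2\}$,
\item each vertex of $D_2$ avoids the color of $v_3$, and
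\item each vertex of $D_3$ avoids the color of $v_t$.
\end{itemize}
The first rule can be obeyed for $c=2$ too, since in that case no vertex is adjacent to both $v_1$ and $v_2$.
The set $Z_D=V(K)\cup D_1\cup D_2\cup D_3$ induces a connected subgraph of diameter at most $8$, and
$V(G_D)\setminus Z_D$ is a proper subset of $V(D)$, as $D_1\neq\emptyset$. By the induction hypothesis, the coloring of $Z_D$
extends to a weak diameter-$(2s+32)$ coloring of $G_D$. This gives the final colors on $D$.
The neighbors of $D$ are not in $Y$, so their colors never change.

By the first rule, a monochromatic path can enter or leave $D$ only through a vertex $u\in\{v_3,v_t\}$.
By the other two rules, a monochromatic path that starts in $u$ and then stays in $D$ misses $D_2$ or misses $D_3$.
Such a path thus stays within distance two of $K$, and so within distance four of $u$.

Now let $Q$ be a monochromatic component of $G$. If $Q$ is contained in a component $D$ of $G[Y]$, then its weak diameter is
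at most $2s+32$, even in $G_D$. Otherwise, since $v_3$ and $v_t$ are equal or adjacent, every passage of a path of $Q$
through a component of $G[Y]$ can be shortcut. Hence $Q-Y$ is a single monochromatic component of $G-Y$.
Every vertex of $Q$ is within distance four of $Q-Y$, and so $Q$ has weak diameter at most $(2s+24)+8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Apply Lemma~\ref{lemma-ext} to each component of a graph in $\GG$, with $Z$ consisting of one arbitrarily colored vertex.
The resulting coloring has weak diameter at most $2s+32=O(g+1)$.
\end{proof}

\section{The recoloring argument}\label{sec-light}

We prove Lemma~\ref{lemma-light} by shifting colors around the $4$-cycle. This is a familiar device in proofs of Brooks-type theorems,
and the lemma is close in spirit to the variable degeneracy theorem of Borodin, Kostochka and Toft~\cite{bkt}.

\begin{proof}[Proof of Lemma~\ref{lemma-light}]
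Consider opaque extensions of the given coloring to subsets of $S$. Opacity is preserved when we uncolor a vertex of $S$.
It is also preserved when we give an uncolored vertex $u\in S$ a color $a$ such that the neighbors of $u$ of color $a$
meet at most one monochromatic component. Since $\deg u\le 2c$, the list of $u$ contains such a color unless
\begin{itemize}
\item[$(*)$] $u$ has exactly $2c$ neighbors, and each of the $c$ colors in its list appears on exactly two of them,
which lie in different monochromatic components.
\end{itemize}
In particular, $u$ can be colored if it has degree less than $2c$ or has an uncolored neighbor. This settles the case $|S|=1$.
In the case of a $4$-cycle $vxwy$, it allows us to color $y$, $w$ and $x$, in this order.

Suppose that there is no opaque extension to all of $S$. Then $(*)$ holds whenever $u$ is the only uncolored vertex of an opaque extension.
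In this situation, let $u'$ be the successor of $u$ on the cycle $vxwy$, and let $a$ be its color.
By $(*)$, the color $a$ is in the list of $u$, and once $u'$ is uncolored, it appears on just one neighbor of $u$.
So we can move the color $a$ from $u'$ to $u$ and keep the extension opaque.

Start with $v$ uncolored and with colors $(\alpha,\beta,\gamma)$ on $(x,w,y)$. After four moves, $v$ is uncolored again and these
colors are $(\beta,\gamma,\alpha)$. By $(*)$, the multiset of colors on the neighbors of $v$ has not changed.
As $w$ is not a neighbor of $v$, the multisets $\{\alpha,\gamma\}$ and $\{\beta,\alpha\}$ are equal, that is, $\beta=\gamma$.
Four more moves give $\gamma=\alpha$ in the same way. But then the path $xwy$ is monochromatic, contrary to $(*)$ for $u=v$.
\end{proof}

\section{The counting argument}\label{sec-count}

We need the separator theorem for graphs on surfaces, which goes back to Gilbert, Hutchinson and Tarjan~\cite{ght}.
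The following form covers non-orientable surfaces as well.

\begin{theorem}[{see Dujmovi\'c, Morin and Wood~\cite[Sections 2 and 3]{dmw}}]\label{thm-sep}
Every $k$-vertex graph drawn on a surface of Euler genus $g$ has a set of at most $2\sqrt{(2g+3)k}$ vertices whose
deletion leaves only components with at most $k/2$ vertices.
\end{theorem}

As in Lipton and Tarjan~\cite{liptar}, it follows that every $n$-vertex graph $H\in\GG$ has a set $R$ of at most $\varepsilon n$
vertices such that each component of $H-R$ has at most $s$ vertices. Indeed, as long as some component has $k>s$ vertices,
split it by Theorem~\ref{thm-sep} and charge $2\sqrt{(2g+3)/k}$ to each of its vertices.
The size of the component containing a given vertex at least halves each time, so that vertex is charged at most
$2\sqrt{(2g+3)/s}\,\sum_{i\ge0}2^{-i/2}<\varepsilon$ in total.

The idea of the next proof is that a graph without small islands has almost as many edges as Euler's formula permits,
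and so, in the absence of the required light set, it looks almost everywhere like the square or the triangular grid.
The first step follows Dvo\v{r}\'ak and Norin~\cite{islands}.

\begin{proof}[Proof of Lemma~\ref{lemma-count}]
Suppose that $H$ contains neither set, and let it have $n$ vertices and $m$ edges. Since neither a single vertex nor $V(H)$
is an island of size at most $s$, the minimum degree is at least $c\ge2$ and $n>s$. In particular, $g\le\varepsilon n$.

Every non-empty set $I$ of at most $s$ vertices contains a vertex with at least $c$ neighbors outside $I$.
Removing this vertex from $I$ and repeating, we see that at least $c|I|$ edges have an end in $I$.
Summing over the components of $H-R$, with $R$ as above, gives
\begin{equation}\label{eq-low}
m\ge c(n-|R|)\ge cn-3\varepsilon n.
\end{equation}

Let $|f|$ be the total length of the boundary walks of a face $f$. As the minimum degree is at least two, each of these walks
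contains a cycle. Hence $|f|\ge t$, with equality only if $f$ is bounded by a $t$-cycle.
Let $e=\sum_f(|f|-t)$, so that $H$ has $(2m-e)/t$ faces. Euler's formula gives $n-m+(2m-e)/t\ge2-g$, that is,
\begin{equation}\label{eq-up}
m+\frac{e}{t-2}\le c(n+g-2)\le cn+3\varepsilon n-4.
\end{equation}
By (\ref{eq-low}) and (\ref{eq-up}), we have $e\le12\varepsilon n-8$.
Let $B$ be the set of vertices incident with $f_0$ or with a face of length more than $t$.
Since $|f|\le5(|f|-t)$ whenever $|f|>t$, we get $|B|\le5e+4\le60\varepsilon n$.
By our assumption, every light set meets $B$. In particular, all vertices outside $B$ have degree at least $2c$.

Let $A$ consist of $B$ and all vertices of degree more than $2c$, and let $d$ be the sum of the degrees of the vertices in $A$.
The vertices outside $A$ have degree exactly $2c$, and so (\ref{eq-up}) gives
$$(2c+1)(|A|-|B|)\le d=2m-2c(n-|A|)\le2c|A|+6\varepsilon n.$$
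Therefore $|A|\le7|B|+6\varepsilon n\le426\varepsilon n$ and $d\le6|A|+6\varepsilon n\le2562\varepsilon n$.
At most $d$ vertices are at distance one from $A$, and at most $5d$ are at distance two.
Since $|A|+6d\le15798\varepsilon n<n$, there is a vertex $v$ such that all vertices within distance two of $v$ lie outside $A$.
All of them have degree $2c$ and avoid $B$.

If $c=2$, then a face incident with $v$ is bounded by a $4$-cycle, which is induced as $H$ is triangle-free.
Its vertex set is light and disjoint from $B$, a contradiction.
If $c=3$, then the faces incident with $v$ are bounded by triangles, so the neighbors of $v$ form a cycle $u_1\ldots u_6$.
For each $i$ (modulo $6$), the vertices $u_i$ and $u_{i+2}$ are adjacent, as otherwise $\{u_i,u_{i+1},u_{i+2},v\}$ would be a light set
disjoint from $B$. Thus each $u_i$ has at least five of its six neighbors in $\{v,u_1,\ldots,u_6\}$.
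This set is then an island of size seven, again a contradiction.
\end{proof}

\end{document}
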